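\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newenvironment{proof}{\noindent {\bf Proof }}
{\hfill $\bullet$ \vspace{0.25cm}}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\X{{\mathcal X}}
\def\e{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{\indent Proposition}
\newtheorem{rem}{\indent Remark}
\newtheorem{cor}{\indent Corollary}
\newtheorem{ex}{\indent Example}

\title{Interacting chains with memory of variable length -- a short proof of the Galves--L\"ocherbach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the model of Galves and L\"ocherbach, each of countably many neurons spikes with a probability determined by the input it has received since its own last spike. Their main theorem states that the process exists and is unique if spontaneous spikes are frequent enough. The original proof uses a Kalikow-type decomposition and a branching process, both in random environment. We prove the theorem, under the same hypotheses, by showing that the update rule of the process is a contraction. The only result we use is Banach's fixed point theorem. The same estimate gives their second existence theorem and their loss of memory property, which in the presence of spontaneous spikes we obtain with an exponential rate.
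\end{abstract}

\section{Introduction}
A neuron forgets the input it has accumulated each time it spikes. Galves and L\"ocherbach (2013) built on this observation a model for infinite neural nets in which each component looks back into the past as far as its last spike time. Their main result, Theorem \ref{theo:1} below, asserts that there is exactly one process with these dynamics, provided that all spiking probabilities are at least $\delta$ and that $\delta$ is close enough to $1$. The influence of old spikes is not assumed to decay, so the transition probabilities may be discontinuous functions of the past.

The original proof conditions on the spontaneous spikes and writes the transition probabilities as mixtures of finite range kernels with random weights. It then explores the ancestors of a site backwards in time, and dominates them by a branching process in random environment. We know of no other proof of the theorem. It is the one referred to in the surveys by Galves and L\"ocherbach (2016) and Cofr\'e et al.\ (2020). Backward explorations also underlie the results on related models by Hodara and L\"ocherbach (2017), Ost and Reynaud-Bouret (2020) and Goncalves and Mauffret (2026).

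The proof given here needs no decomposition, no ancestors and no conditioning on an environment. We drive the system by i.i.d.\ uniform random variables and show that the update rule contracts the probability of disagreement between two random configurations. This rests on two observations. Firstly, a disagreement that occurred $m$ steps ago matters to a neuron only if that neuron has had no spontaneous spike since. This event has probability $(1-\delta)^{m-1}$, and it is independent of the disagreement because it concerns later times. Secondly, no disagreement can change a spiking probability by more than $1-\delta$, however large the synaptic weight.

The general method is classical. Picard iteration on a fixed source of noise, and the reconstruction of this noise from an arbitrary solution, were used for nonlinear Hawkes processes by Br\'emaud and Massouli\'e (1996). Contraction conditions on sums of influences go back to Dobrushin and Vaserstein; for chains of infinite order see Fern\'andez and Maillard (2005) and Doukhan and Wintenberger (2008). Applied directly to the present transition probabilities, such criteria require influences that are summable uniformly in the past, and this may fail under the hypotheses of Theorem \ref{theo:1}. Two papers are closer to our setting. Duarte et al.\ (2019) use coefficients similar to ours to compare the Galves--L\"ocherbach process with a finite range approximation started from the same past. Raad et al.\ (2020) construct finite systems of age dependent Hawkes processes by Picard iteration. Our contribution is to combine the two observations above, which turns the method into a proof of the full theorem.

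Section \ref{sec:def} contains the model and the statements. The whole proof of the main theorem is in Section \ref{sec:main}. The other sections are complements. They recover the second existence theorem of Galves and L\"ocherbach (Section \ref{sec:summable}), their loss of memory property (Section \ref{sec:loss}), and the explicit range of $\delta$ that appears in their proof (Section \ref{sec:critical}). We do not recover their perfect simulation algorithm, and we do not treat their result on inter-spike intervals.

\section{The Galves--L\"ocherbach model: Existence, uniqueness and loss of memory}\label{sec:def}
Let $I$ be a countable set of neurons. In a configuration $x\in\{0,1\}^{I\times\Z}$, the value $x_t(i)=1$ means that neuron $i$ spikes at time $t$. We write
$$ L_t^i(x)=\sup\{s<t : x_s(i)=1\}.$$
The parameters of the model are synaptic weights $W_{j\to i}\in\R$ with $W_{i\to i}=0$, aging functions $g_j:\N\to\R_+$, and spiking functions $\phi_i:\R\times\N\to[0,1]$. Throughout the paper we suppose that
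\begin{equation}\label{eq:summable}
\sup_i\sum_j|W_{j\to i}|<\infty
\end{equation}
and that, for some $\gamma>0$ and all $i,s,s',n$,
\begin{equation}\label{eq:Lip}
|\phi_i(s,n)-\phi_i(s',n)|\le\gamma|s-s'|.
\end{equation}
The spiking probabilities are
\begin{equation}\label{eq:p}
p_t^i(x)=\phi_i\Big(\sum_j W_{j\to i}\sum_{m=1}^{t-L_t^i(x)}g_j(m)\,x_{t-m}(j),\; t-L_t^i(x)\Big).
\end{equation}
For a random configuration $X$, put $\F_t=\sigma(X_s, s\le t)$. We call the law of $X$ {\it consistent} if for every $t\in\Z$, conditionally on $\F_{t-1}$, the variables $X_t(i)$, $i\in I$, are independent and
$$ P(X_t(i)=1\mid\F_{t-1})=p_t^i(X).$$
Stationarity is not part of this definition.

For each $i$, fix sets $V_i(-1)=\emptyset$ and $V_i(0)=\{i\}\subset V_i(1)\subset V_i(2)\subset\ldots$ whose union is $\{i\}\cup\{j:W_{j\to i}\neq0\}$. The following is Theorem 1 of Galves and L\"ocherbach (2013). We leave aside the trivial case $\delta=1$, in which every neuron always spikes.

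\begin{theo}\label{theo:1}[Systems with spontaneous spikes]\\
In addition to (\ref{eq:summable}) and (\ref{eq:Lip}), suppose the following.
\begin{enumerate}
\item For some $\delta\in\,]0,1[$ and all $i,s,n$,
\begin{equation}\label{eq:delta}
\phi_i(s,n)\geq\delta .
\end{equation}
\item The sequence $G(n)=\sup_j\sum_{m=1}^n g_j(m)$ satisfies
\begin{equation}\label{eq:G}
E(G,\delta):=G(1)+\sum_{n\geq2}(1-\delta)^{n-2}n^2G(n)<\infty .
\end{equation}
\item The synaptic weights satisfy
\begin{equation}\label{eq:M}
M:=\sup_i\sum_{k\geq1}|V_i(k)|\sum_{j\notin V_i(k-1)}|W_{j\to i}|<\infty .
\end{equation}
\end{enumerate}
Then there is $\delta_*\in\,]0,1[$, depending only on $\gamma$, $M$ and $G$, such that for $\delta>\delta_*$ there is exactly one consistent law. This law is stationary.
\end{theo}

\begin{rem}
Formula (\ref{eq:p}) does not define $p_t^i(x)$ when $L_t^i(x)=-\infty$. In Theorem \ref{theo:1} the lower bound $\delta$ is understood to hold for such pasts as well. Under a consistent law, a neuron is then silent at $n$ given consecutive times with probability at most $(1-\delta)^n$. So these pasts have probability zero and the value chosen for them is irrelevant. We take it to be $\delta$.
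\end{rem}

Their Theorem 2 replaces the spontaneous spikes by a decay of the aging functions. Here the series in (\ref{eq:p}) converges even if $L_t^i(x)=-\infty$.

\begin{theo}\label{theo:2}[Systems with summable memory]\\
In addition to (\ref{eq:summable}) and (\ref{eq:Lip}), suppose that $\phi_i(s,n)=\phi_i(s)$ and that
\begin{equation}\label{eq:fast}
\sup_i\sum_{k\geq0}(k+1)|V_i(k)|\Big(\sum_{j\notin V_i(k-1)}\!\!|W_{j\to i}|\sum_{n\geq1}g_j(n)+\!\!\sum_{j\in V_i(k-1)}\!\!|W_{j\to i}|\sum_{n\geq k\vee1}g_j(n)\Big)<\frac1\gamma .
\end{equation}
Then there is exactly one consistent law. This law is stationary.
\end{theo}

Write $X_s^t(i)=(X_s(i),\ldots,X_t(i))$.

\begin{cor}\label{cor:1}
Let $X$ have the law given by one of the two theorems. For all $i\in I$, all $0<s<t$ and all $f:\{0,1\}^{[s,t]}\to\R_+$, almost surely,
\begin{equation}\label{eq:loss}
\big|E[f(X_s^t(i))\mid\F_0]-E[f(X_s^t(i))]\big|\le(t-s+1)\,\|f\|_\infty\,\varphi(s),
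\end{equation}
where $\varphi$ can be chosen as follows.
\begin{enumerate}
\item In Theorem \ref{theo:1}, $\varphi(s)=C\varrho^s$ for some $C<\infty$ and $\varrho\in\,]0,1[$.
\item In Theorem \ref{theo:2}, $\varphi(s)=1/s$. If moreover $\sup_jg_j(n)\le C_0e^{-\beta n}$ for some $C_0,\beta>0$ and all $n$, one can also take $\varphi(s)=C\varrho^s$.
\end{enumerate}
\end{cor}

In the first case, the rate stated by Galves and L\"ocherbach is $C/(s-1)$.

\section{A contraction of spike trains and proof of Theorem \ref{theo:1}}\label{sec:main}
From now on we write $\e=1-\delta$. The next proposition allows $\delta=0$, so that it can be used again for Theorem \ref{theo:2}.

\begin{prop}\label{prop:1}
Let $\delta\in[0,1[$ and suppose that $p_t^i\geq\delta$ for all $i,t$. Suppose that there are numbers $c_{ij}(m)\geq0$ such that for all $i,t,x,y$, with $n=t-\max(L_t^i(x),L_t^i(y))$,
\begin{equation}\label{eq:H}
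|p_t^i(x)-p_t^i(y)|\le\sum_{m=1}^{n}\sum_{j\in I}c_{ij}(m)\,|x_{t-m}(j)-y_{t-m}(j)| ,
\end{equation}
and such that
\begin{equation}\label{eq:kappa}
\kappa:=\sup_i\sum_{m\geq1}\e^{m-1}\sum_{j\in I}c_{ij}(m)<1 .
\end{equation}
Then there is exactly one consistent law, and it is stationary.
\end{prop}

\begin{proof}
By a {\it noise} we mean an i.i.d.\ family $(U_t(i), i\in I, t\in\Z)$ of uniform variables on $[0,1]$, adapted to a filtration $(\G_t)$, such that $U_t$ is independent of $\G_{t-1}$ for every $t$. Neuron $i$ has a {\it spontaneous spike} at time $t$ if $U_t(i)\le\delta$.

{\it 1. Contraction.} Given a noise, let $\X$ be the set of adapted random configurations $X$ that contain all spontaneous spikes, that is, $X_t(i)\geq1_{\{U_t(i)\le\delta\}}$. We identify configurations that are almost surely equal. Since $L^1$ is complete, $\X$ is complete for the distance
$$ d(X,Y)=\sup_{i,t}E|X_t(i)-Y_t(i)| .$$
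Since $p_t^i\geq\delta$, the update rule
$$ (TX)_t(i)=1_{\{U_t(i)\le p_t^i(X)\}} $$
maps $\X$ into itself. Apply (\ref{eq:H}) to $X,Y\in\X$. The terms of index $m$ are present only if $n\geq m$, which forces $U_s(i)>\delta$ for all $t-m<s<t$. This last event has probability $\e^{m-1}$ and is independent of $\G_{t-m}$, hence of $(X_{t-m},Y_{t-m})$. As $U_t(i)$ is uniform and independent of $\G_{t-1}$, we get
\begin{align}
E|(TX)_t(i)-(TY)_t(i)|&=E|p_t^i(X)-p_t^i(Y)|\nonumber\\
&\le\sum_{m\geq1}\e^{m-1}\sum_jc_{ij}(m)\,E|X_{t-m}(j)-Y_{t-m}(j)| .\label{eq:key}
\end{align}
Thus $d(TX,TY)\le\kappa\,d(X,Y)$.

{\it 2. Existence.} By Banach's theorem, $T$ has a unique fixed point $X\in\X$, and $X=\lim_kT^k{\bf 1}$, where ${\bf 1}$ is the configuration identically equal to $1$. Each $T^k{\bf 1}$ is a fixed measurable function of $U$ that commutes with time shifts. So the law of $X$ is stationary and is the same for every noise. The equation $X=TX$ shows that given $\G_{t-1}$, the $X_t(i)$, $i\in I$, are independent Bernoulli variables with parameters $p_t^i(X)$. These parameters are measurable with respect to $\F_{t-1}\subset\G_{t-1}$, so the law of $X$ is consistent.

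{\it 3. Uniqueness.} Let $X$ have any consistent law. We construct a noise for which $X$ is the fixed point. Take i.i.d.\ uniform variables $Z_t(i)$ independent of $X$, let $\G_t=\sigma(X_s,Z_s,s\le t)$ and, with $p=p_t^i(X)$, put
$$ U_t(i)=\left\{\begin{array}{ll}
p\,Z_t(i)&\mbox{ if }X_t(i)=1,\\
p+(1-p)Z_t(i)&\mbox{ if }X_t(i)=0 .
\end{array}\right. $$
Given $\G_{t-1}$, the $U_t(i)$, $i\in I$, are independent. Each is uniform on $[0,p]$ with probability $p$ and uniform on $[p,1]$ with probability $1-p$, hence uniform on $[0,1]$. So $U$ is a noise. By construction $X=TX$ almost surely, and in particular $X\in\X$. Therefore $X$ has the law found in Step 2.
\end{proof}

\begin{proof}{\bf of Theorem \ref{theo:1}}
We apply Proposition \ref{prop:1} with
\begin{equation}\label{eq:c}
c_{ii}(m)=\e,\qquad c_{ij}(m)=\min\big(\e,\;\gamma|W_{j\to i}|g_j(m)\big)\quad\mbox{for }j\neq i .
\end{equation}
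The left-hand side of (\ref{eq:H}) is at most $\e$, because $p_t^i$ takes values in $[\delta,1]$. So (\ref{eq:H}) holds if some term on its right-hand side equals $\e$. Otherwise $x(i)$ and $y(i)$ agree on $[t-n,t-1]$, so that $L_t^i(x)=L_t^i(y)$, and every disagreement in the sum has the coefficient $\gamma|W_{j\to i}|g_j(m)$. In this case (\ref{eq:H}) follows from (\ref{eq:Lip}).

To check (\ref{eq:kappa}), fix $i$ and let $V$ be the largest of the sets $V_i(k)$, $k\geq0$, with at most $\e^{-1/2}$ elements. It contains $i$. Either all weights $W_{j\to i}$ with $j\notin V$ vanish, or $V=V_i(k-1)$ for some $k$ with $|V_i(k)|>\e^{-1/2}$. In both cases $\sum_{j\notin V}|W_{j\to i}|\le M\sqrt\e$, by (\ref{eq:M}). Hence
\begin{equation}\label{eq:row}
\sum_jc_{ij}(m)\le\e|V|+\gamma G(m)\sum_{j\notin V}|W_{j\to i}|\le\sqrt\e\,\big(1+\gamma MG(m)\big),
\end{equation}
and therefore
$$ \kappa\le h(\e),\quad\mbox{ where }\quad h(u)=\sum_{m\geq1}u^{m-1/2}\big(1+\gamma MG(m)\big).$$
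By (\ref{eq:G}), $h(u)$ is finite for some $u>0$, so $h(u)\downarrow0$ as $u\downarrow0$. Choose $\e_*\in\,]0,1[$ with $h(\e_*)<1$ and put $\delta_*=1-\e_*$. Then $\kappa<1$ whenever $\delta>\delta_*$.
\end{proof}

Condition (\ref{eq:M}) served only to make $\kappa$ small, and it can sometimes be dropped.

\begin{ex}
Let $I=\Z^d$, $g_j\equiv1$ and $W_{j\to i}=w(j-i)$, where $w$ is any summable function with $w(0)=0$. Under (\ref{eq:Lip}) and (\ref{eq:delta}), the coefficients (\ref{eq:c}) give
$$ \kappa=\frac1\delta\Big(\e+\sum_j\min(\e,\gamma|w(j)|)\Big),$$
which tends to $0$ as $\delta\to1$ by dominated convergence. This covers $w(j)=\|j\|_1^{-a}$ for every $a>d$. The corresponding example of Galves and L\"ocherbach takes $a>2d+1$.
\end{ex}

\section{Summable memory and proof of Theorem \ref{theo:2}}\label{sec:summable}
Without spontaneous spikes, the effect of moving the last spike time is controlled by the tails of the aging functions.

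\medskip

\begin{proof}{\bf of Theorem \ref{theo:2}}
We apply Proposition \ref{prop:1} with $\delta=0$ and
$$ c_{ii}(m)=\gamma\sum_j|W_{j\to i}|\sum_{l>m}g_j(l),\qquad c_{ij}(m)=\gamma|W_{j\to i}|g_j(m)\quad\mbox{for }j\neq i .$$
Compare the sums in (\ref{eq:p}) for $x$ and $y$, using (\ref{eq:Lip}). The terms with $m\le n$ are accounted for by the coefficients $c_{ij}(m)$, $j\neq i$. Terms with $m>n$ occur in at most one of the two sums, and only if $x_{t-n}(i)\neq y_{t-n}(i)$. Together they change the value of $\phi_i$ by at most $c_{ii}(n)$. This proves (\ref{eq:H}).

Next, $\sum_jc_{ij}(m)=\gamma\sum_j|W_{j\to i}|\sum_{l\geq m}g_j(l)$ is at most $\gamma$ times the large bracket of index $k=m$ in (\ref{eq:fast}). Hence
\begin{equation}\label{eq:moment}
\sup_i\sum_{m\geq1}(m+1)\sum_jc_{ij}(m)\le1 ,
\end{equation}
and in particular $\kappa\le1/2$.
\end{proof}

\section{Proof of Corollary \ref{cor:1}}\label{sec:loss}
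Put $a_i(m)=\e^{m-1}\sum_jc_{ij}(m)$, with the coefficients used for the theorem under consideration. Let $U'$ be obtained from $U$ by independently resampling all variables at times $t\le0$. Let $X$ and $Y$ be the fixed points associated with $U$ and $U'$ and their natural filtrations. Then $Y$ has the law of $X$ and is independent of $\F_0$. Fix $A\in\F_0$ of positive probability and put
$$ d_t=\sup_iP(X_t(i)\neq Y_t(i)\mid A).$$
Since $f\geq0$,
$$ \big|E[f(X_s^t(i))\mid A]-E[f(X_s^t(i))]\big|=\big|E[f(X_s^t(i))-f(Y_s^t(i))\mid A]\big|\le\|f\|_\infty\sum_{u=s}^td_u .$$
As $A$ is arbitrary, it suffices to show that $d_t\le\varphi(t)$ for all $t\geq1$.

Given $A$, the variables $U_t(i)=U_t'(i)$, $t\geq1$, are still i.i.d.\ uniform and independent of the past of both noises. The argument leading to (\ref{eq:key}) therefore applies to the terms with $m<t$, and gives
\begin{equation}\label{eq:rec}
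d_t\le\sup_i\Big(\sum_{m=1}^{t-1}a_i(m)\,d_{t-m}+r_i(t)\Big),\qquad t\geq1,
\end{equation}
where $r_i(t)$ accounts for the times before $1$. For Theorem \ref{theo:2} we can take $r_i(t)=\sum_{m\geq t}a_i(m)$. For Theorem \ref{theo:1} we can take $r_i(t)=\e^t$. Indeed, terms with $m\geq t$ appear in (\ref{eq:H}) only if $i$ has no spontaneous spike in $[1,t-1]$. This has probability $\e^{t-1}$, and on this event we use $|p_t^i(X)-p_t^i(Y)|\le\e$.

Under the assumptions of Theorem \ref{theo:2}, the bound $d_t\le1/t$ follows by induction from (\ref{eq:moment}) and (\ref{eq:rec}), because $t/(t-m)\le m+1$ for $m<t$ and $t\le m+1$ for $m\geq t$.

For the exponential bounds, suppose that $\varrho\in\,]0,1[$ satisfies
$$ \theta:=\sup_i\sum_{m\geq1}\varrho^{-m}a_i(m)<1\quad\mbox{ and }\quad r_i(t)\le\varrho^t\ \mbox{ for all }i,t .$$
Then (\ref{eq:rec}) gives $d_t\le\varrho^t/(1-\theta)$ by induction. It remains to find $\varrho$.

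For Theorem \ref{theo:1}, take $\varrho=\sqrt{\e/\e_*}\geq\e$. By (\ref{eq:row}) and $\varrho^{-m}\le\varrho^{-(2m-1)}$, we have $\theta\le h(\e/\varrho^2)=h(\e_*)<1$.

For Theorem \ref{theo:2}, we have $r_i(t)\le\theta\varrho^t$. Exponential decay of the $g_j$ gives $a_i(m)\le C_1e^{-\beta m}$, where $C_1=\gamma C_0(1-e^{-\beta})^{-1}\sup_i\sum_j|W_{j\to i}|$. Hence
$$ \theta\le\frac12+C_1\sum_{m\geq1}(\varrho^{-m}-1)e^{-\beta m},$$
which is less than $1$ for $\varrho$ close to $1$. For large $\beta$ one can take $\varrho=e^{-\beta/2}$. \hfill $\bullet$

\section{The value of the critical parameter}\label{sec:critical}
The statement of Theorem \ref{theo:1} does not specify $\delta_*$. In their proof, Galves and L\"ocherbach take the infimum of those $\delta$ for which the non-increasing function
$$ e(\delta)=2\gamma M(1-\delta)E(G,\delta)$$
is at most $1$. A variant of our iteration covers this whole range. In this variant each neuron uses its own updated last spike time, as in the Picard scheme of Raad et al.\ (2020).

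\begin{prop}
Under the assumptions of Theorem \ref{theo:1}, if $e(\delta)\le1$, then there is exactly one consistent law, and it is stationary.
\end{prop}

\begin{proof}
With the coefficients (\ref{eq:c}), put $\alpha=\sup_i\sum_{m\geq1}\e^{m-1}\sum_{j\neq i}c_{ij}(m)$.

{\it 1. It suffices that $\alpha<\delta$.} For $X\in\X$, define $\tilde X\in\X$ by
$$ \tilde X_t(i)=1_{\{U_t(i)\le p_t^i(X^{[i]})\}},$$
where $X^{[i]}$ is $X$ with the spike train of neuron $i$ replaced by $\tilde X(i)$. This determines $\tilde X(i)$ uniquely, by recursion from each spontaneous spike to the next. Hence the map $X\mapsto\tilde X$ has the same fixed points as $T$.

Fix $i$ and $X,Y\in\X$. Let $B_s$ be the event that $L_s^i(\tilde X)=L_s^i(\tilde Y)$ and $\tilde X_s(i)\neq\tilde Y_s(i)$. When the last spike times agree, the terms $j=i$ of (\ref{eq:H}) vanish. So the argument leading to (\ref{eq:key}) gives $P(B_s)\le\alpha\,d(X,Y)$. If $\tilde X_t(i)\neq\tilde Y_t(i)$, let $s\le t$ be the first time these two trains disagree after the last spontaneous spike of $i$ before $t$. Then $B_s\in\G_s$ occurs and $i$ has no spontaneous spike in $]s,t]$. Therefore
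$$ P(\tilde X_t(i)\neq\tilde Y_t(i))\le\sum_{s\le t}\e^{t-s}P(B_s)\le\frac\alpha\delta\,d(X,Y).$$
If $\alpha<\delta$, Steps 2 and 3 of the proof of Proposition \ref{prop:1} apply, with the iterates of this map in place of those of $T$.

{\it 2. If $e(\delta)\le1$, then $\alpha<\delta$.} Since $\e^{m-1}/\delta=\sum_{n\geq m}\e^{n-1}$,
$$ \frac\alpha\delta=\sup_i\sum_{n\geq1}\e^{n-1}\sum_{m=1}^n\sum_{j\neq i}c_{ij}(m).$$
As $\sum_j|W_{j\to i}|\le M$, the terms with $n\geq2$ add up to at most $\gamma M\sum_{n\geq2}\e^{n-1}G(n)\le e(\delta)/8$. For the term $n=1$, take $K>0$ and split the sum as in (\ref{eq:row}), at the largest $V_i(k)$ with at most $K+1$ elements. This gives the bound $K\e+\gamma MG(1)/K$, whose infimum over $K$ is $2\sqrt{\e\gamma MG(1)}$. Since $G(2)\geq G(1)$, we have $e(\delta)\geq10\,\e\gamma MG(1)$. Altogether $\alpha/\delta\le2/\sqrt{10}+1/8<1$.
\end{proof}

\begin{thebibliography}{11}

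\bibitem{BM}
P.~Br\'emaud and L.~Massouli\'e.
\newblock Stability of nonlinear Hawkes processes.
\newblock {\em Ann. Probab.}, 24(3):1563--1588, 1996.

\bibitem{CMC}
R.~Cofr\'e, C.~Maldonado, and B.~Cessac.
\newblock Thermodynamic formalism in neuronal dynamics and spike train statistics.
\newblock {\em Entropy}, 22, 2020. arXiv:2011.09512.

\bibitem{DW}
P.~Doukhan and O.~Wintenberger.
\newblock Weakly dependent chains with infinite memory.
\newblock {\em Stoch. Proc. Appl.}, 118, 2008. arXiv:0712.3231.

\bibitem{DGLO}
A.~Duarte, A.~Galves, E.~L\"ocherbach, and G.~Ost.
\newblock Estimating the interaction graph of stochastic neural dynamics.
\newblock {\em Bernoulli}, 25, 2019. arXiv:1604.00419.

\bibitem{FM}
R.~Fern\'andez and G.~Maillard.
\newblock Chains with complete connections: General theory, uniqueness, loss of memory and mixing properties.
\newblock {\em J. Stat. Phys.}, 118, 2005. arXiv:math/0305026.

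\bibitem{GL13}
A.~Galves and E.~L\"ocherbach.
\newblock Infinite systems of interacting chains with memory of variable length -- a stochastic model for biological neural nets.
\newblock {\em J. Stat. Phys.}, 151, 2013. arXiv:1212.5505. We refer to the version dated February 19, 2013.

\bibitem{GL16}
A.~Galves and E.~L\"ocherbach.
\newblock Modeling networks of spiking neurons as interacting processes with memory of variable length.
\newblock {\em J. Soc. Fran\c{c}aise de Statistique}, 157(1), 2016. arXiv:1502.06446.

\bibitem{GM}
B.~P.~I. Goncalves and L.~Mauffret.
\newblock Perfect simulation for interacting Hawkes processes with reset-induced variable length memory.
\newblock arXiv:2605.13519, 2026.

\bibitem{HL}
P.~Hodara and E.~L\"ocherbach.
\newblock Hawkes processes with variable length memory and an infinite number of components.
\newblock {\em Adv. Appl. Probab.}, 49, 2017. arXiv:1410.5235.

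\bibitem{ORB}
G.~Ost and P.~Reynaud-Bouret.
\newblock Sparse space-time models: Concentration inequalities and Lasso.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 56, 2020. arXiv:1807.07615.

\bibitem{RDL}
M.~B. Raad, S.~Ditlevsen, and E.~L\"ocherbach.
\newblock Stability and mean-field limits of age dependent Hawkes processes.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 56, 2020. arXiv:1806.06370.

\end{thebibliography}

\end{document}
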